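# One inequality for the diversity–multiplexing tradeoff of the two-user interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raja and Viswanath showed that the diversity–multiplexing tradeoff (DMT) of the slow fading two-user Gaussian interference channel equals the generalized degrees of freedom region of a compound channel, and that multilevel superposition coding achieves it. We give a short, self-contained proof of both statements. The mutual information of each user's codebook, as a function of signal strength, satisfies one linear inequality. When the increments of these functions are used as layer rates, the same inequality makes the union bound for a superposition code succeed. No capacity theorem for interference or compound channels is used. The proof also describes the DMT explicitly as a linear program.

## 1. Model and theorem

Logarithms are to base 2, $\rho$ is the SNR, $L=\log\rho$, and $\{i,j\}=\{1,2\}$. Over a block of length $n$, receiver $i$ observes
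$$Y_i=a_iX_i+b_iX_j+Z_i\in\mathbb C^n,\qquad a_i=\rho^{\beta_i/2}h_i,\quad b_i=\rho^{\alpha_i/2}g_i .$$
Here $Z_i$ has i.i.d. $\mathcal{CN}(0,1)$ entries, and $X_1,X_2$ encode independent uniform messages with $\|X_i\|^2\le n$. Receiver $i$ knows its *state* $(a_i,b_i)$, and the transmitters do not. Block lengths are unrestricted, and error probabilities are averaged over the messages. The *levels* of a state $(a,b)$ are $(\log|a|^2,\log|b|^2)$.

**Fading.** As in [1], $h_i$ and $g_i$ are independent. Each gain $w$ has an exponential tail, $\Pr(|w|^2\ge z)=O(e^{-\gamma z})$ for some $\gamma>0$, and a near-zero exponent
$$\kappa_w=\lim_{z\downarrow0}\frac{\log\Pr(|w|^2<z)}{\log z}\in[0,\infty).$$
Put $\hat w=-\log|w|^2/L$. By definition,
$$\Pr(\hat w>x)=\rho^{-\kappa_wx+o(1)}\qquad(x>0).\tag{1}$$
If $\kappa_{g_i}>0$, subtracting two instances of (1) gives
$$\Pr(y<\hat g_i\le y')=\rho^{-\kappa_{g_i}y+o(1)}\qquad(0<y<y').\tag{2}$$
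In the degenerate case $\kappa_{g_i}=0$ we assume (2). It is used tacitly in [1, Appendix A], and Section 5 shows that the theorem of [1] is false without it.

**The two regions.** Fix real $\alpha_i,\beta_i$ and diversity gains $d_i\ge0$.

The DMT region $\mathcal R$ consists of the pairs $r=(r_1,r_2)\ge0$ for which there are codes, one for each large $\rho$, with rates at least $r_iL$ and error probability at most $\rho^{-d_i+o(1)}$ at receiver $i$.

The no-outage set of receiver $i$ is
$$S_i=\{(\beta_i-x,\ \alpha_i-y):\ x,y\ge0,\ \ \kappa_{h_i}x+\kappa_{g_i}y<d_i\}.$$
Let $C_\rho$ be the capacity region of the compound channel in which the error probability of receiver $i$ must vanish uniformly over all states with levels in $L\cdot S_i$. The generalized degrees of freedom region is $\mathcal C=\limsup C_\rho/L$, the set of limits of points of $C_\rho/L$ along sequences $\rho\to\infty$.

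**The inequality.** A *profile* is a nondecreasing 1-Lipschitz function on $\mathbb R$ that vanishes on $(-\infty,0]$. Its value at $-\infty$ is taken to be $0$. Given numbers $R=(R_1,R_2)$ and profiles $f=(f_1,f_2)$, say that $(R,f)$ *fits receiver $i$ at* $(u,v)$ if
$$R_i+f_j(v)\ \le\ t+f_i(u-t)+f_j(v-t)\qquad\text{for all }t\ge0.\tag{$*$}$$
Let $\mathcal P$ be the set of $r\ge0$ for which there are profiles $F=(F_1,F_2)$ such that $(r,F)$ fits receiver $i$ at every point of $S_i$, for $i=1,2$.

To interpret $(*)$, think of $f_i(s)$ as the rate that user $i$ sends at powers between $2^{-s}$ and $1$. Then $R_i-f_i(u-t)$ is the desired data arriving in the lowest $t$ levels above the noise, and $f_j(v)-f_j(v-t)$ is the interfering data there. The inequality says that together they take up at most $t$ bits.

> **Theorem.** $\mathcal R=\mathcal C=\mathcal P$. Every point of this region is achieved by multilevel superposition coding with opportunistic decoding of interference. The codes depend on the fading laws only through the exponents $\kappa_w$.

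## 2. Previous work and what is new

The DMT was introduced by Zheng and Tse [3]. For the interference channel, Akuiyibo and Lévêque [4] gave an outer bound based on the one-bit theorem of Etkin, Tse and Wang [5]. Akçaba and Bölcskei [6] and Karmakar and Varanasi [7] settled particular regimes.

The general result is due to Raja and Viswanath [1]. Their Theorem 1 is $\mathcal R=\mathcal C$, and their Theorem 2 is the optimality of multilevel superposition coding. Theirs is the only proof I know. It has two parts.

1. An outage argument, using Laplace's method, compares $\mathcal R$ with $\mathcal C$. It leaves a step unproved in each direction. The converse shows that the error *averaged over a small box of states* vanishes *as $\rho\to\infty$*, whereas compound capacity requires reliability in *every* state at *fixed* $\rho$. In the direct part, a compound code gives no guarantee when $|g_i|>1$, which has constant probability under Rayleigh fading.
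2. The states are quantized, and the one-bit theorem of Raja, Prabhakaran and Viswanath [2] for finite-state compound channels is invoked. That theorem is the subject of a 21-page paper. It builds a polytope of layer rates, with thirty decoding inequalities already for two states. It then studies the projection of this polytope by linear programming and matches it with genie-aided outer bounds.

The new step here is to **read the layer rates directly off an arbitrary code**. Nothing has to be projected and no genie has to be designed. Two elementary lemmas replace [2] and also supply the two missing steps. The description $\mathcal P$ appears to be new as well; an explicit characterization is called "elusive" in [1].

The coding scheme is that of [2], which extends Han–Kobayashi coding [8]. Conditioning on a box of states comes from [1]. The picture of signal levels comes from deterministic models [9]. The mutual information of a code as a function of SNR has been studied for other purposes, for example in [10, 11].

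## 3. From codes to profiles

**Lemma 1.** *Take any code of length $n$ and rates $R_1,R_2$. With $Z$ standard complex Gaussian noise, put*
$$f_i(s)=\tfrac1n\,I(X_i;\,2^{s/2}X_i+Z).$$
*Then $f_i$ is nonnegative, nondecreasing and 1-Lipschitz, and $f_i(0)\le1$. If receiver $i$ has error probability at most $\varepsilon$ in a state with levels $(u,v)$, then*
$$(1-\varepsilon)R_i-\tfrac1n+f_j(v)\le t+f_i(u-t)+f_j(v-t)\qquad\text{for all }t\ge0.$$

*Proof.* For a finitely valued random vector $W\in\mathbb C^n$, let
$$J(W)=I(W;W+Z)=\mathsf h(W+Z)-\mathsf h(Z),$$
where $\mathsf h$ is differential entropy. By circular symmetry, $J(aX_i)=nf_i(\log|a|^2)$. The Gaussian maximum entropy bound gives $f_i(0)\le1$.

Rescaling the output shows that $J(2^{-t/2}W)=\mathsf h(W+2^{t/2}Z)-\mathsf h(Z)-nt$. For $t\ge0$, the vector $2^{t/2}Z$ is distributed as $Z$ plus independent noise. Adding independent noise cannot lower entropy or raise mutual information, so
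$$J(W)-nt\le J(2^{-t/2}W)\le J(W).\tag{3}$$
Hence $f_i$ is nondecreasing and 1-Lipschitz. For independent $W$ and $W'$, the chain rule and data processing give
$$J(W+W')=I(W;W+W'+Z)+J(W')\le J(W)+J(W').\tag{4}$$
In the given state $(a,b)$, apply the equality in (4), then (3), then the inequality in (4):
$$I(aX_i;Y_i)+J(bX_j)=J(aX_i+bX_j)\le nt+J(2^{-t/2}aX_i)+J(2^{-t/2}bX_j).$$
By Fano's inequality, $I(aX_i;Y_i)\ge(1-\varepsilon)nR_i-1$. Divide by $n$. ∎

**Proof that $\mathcal R\cup\mathcal C\subseteq\mathcal P$.** Let $r\in\mathcal R\cup\mathcal C$. Take codes that witness this along a sequence $\rho\to\infty$, with rates at least $(r_i-o(1))L$. In the case $r\in\mathcal C$, choose them with worst-case error at most $1/\rho$.

By Lemma 1, the functions $s\mapsto f_i(sL)/L$ are nondecreasing and 1-Lipschitz, and take values in $[0,1/L]$ for $s\le0$. By the Arzelà–Ascoli theorem they converge pointwise, along a subsequence, to profiles $F_1,F_2$.

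Fix $(u,v)=(\beta_i-x,\alpha_i-y)\in S_i$ and a small $\varepsilon>0$. We claim that for all large $\rho$, receiver $i$ has error at most $\varepsilon$ in *some* state whose levels $(u'L,v'L)$ satisfy
$$u'\le u,\qquad v-2\varepsilon\le v'\le v.$$
If $r\in\mathcal C$, take $(u',v')=(u,v)$. If $r\in\mathcal R$, consider the event
$$B=\{\hat h_i>x+\varepsilon,\ \ y+\varepsilon<\hat g_i\le y+2\varepsilon\}.$$
By (1) and (2), $\Pr(B)=\rho^{-d'+o(1)}$ with $d'=\kappa_{h_i}(x+\varepsilon)+\kappa_{g_i}(y+\varepsilon)$. For small $\varepsilon$ we have $d'<d_i$. The error probability given $B$ is then at most $\rho^{d'-d_i+o(1)}\to0$, so some state in $B$ proves the claim.

Apply Lemma 1 in that state with $tL$ in place of $t$. Divide by $L$ and pass to the limit. By monotonicity,
$$(1-\varepsilon)r_i+F_j(v-2\varepsilon)\le t+F_i(u-t)+F_j(v-t).$$
Letting $\varepsilon\downarrow0$ gives $(*)$. ∎

## 4. From profiles to codes

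**Lemma 2.** *Let $A_1,A_2\subset\mathbb C^2$ be bounded. Suppose that $(R,f)$ fits receiver $i$ at the levels of every state in $A_i$, for $i=1,2$. Then there are superposition codes carrying $N_i=\lfloor n(R_i-14)^+\rfloor$ bits whose error probability at receiver $i$ tends to $0$ as $n\to\infty$, uniformly on $A_i$.*

*Proof.* **Encoding.** For $k=1,2,\dots$, *layer $k$* of user $i$ consists of the message bits with positions in $(nf_i(k-1),\,nf_i(k)]$. For each nonempty layer and each value $m$ of its bits, draw an independent codeword $c_{i,k}(m)\in\mathbb C^n$. Its entries are i.i.d. uniform on the disc $|z|\le1/3$. When the layers have values $m_{i,k}$, send
$$X_i=\sum_k2^{-k/2}c_{i,k}(m_{i,k}).$$
Since $\sum_{k\ge1}2^{-k/2}<3$, the layers beyond the $K$th contribute at most $2^{-K/2}$ in modulus to each entry. In particular, every entry of $X_i$ has modulus at most $1$.

**The decoded layers.** Fix $i$ with $N_i>0$ and a state $(a,b)\in A_i$ with levels $(u,v)$. Give layer $k$ of user $i$ the *height* $u-k$, and layer $k$ of user $j$ the height $v-k$. The receiver jointly decodes all layers of height at least $0$. This is the opportunistic rule.

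These layers contain its whole message, because $(*)$ at $t=0$ gives $R_i\le f_i(u)$, and hence $N_i\le nf_i(\lfloor u\rfloor)$. The undecoded interfering layers contribute at most $\sqrt2$ in modulus to each received entry.

For an assignment $\mu$ of values to the decoded layers, let $\sigma(\mu)$ be their contribution to $aX_i+bX_j$. Fix the transmitted messages, and let $\mu_0$ be the true assignment. A *rival* is an assignment that is wrong in at least one layer of user $i$. Its height is the largest height of a layer, of either user, in which it is wrong. A rival $\mu$ is *close* if $\|\sigma(\mu)-\sigma(\mu_0)\|\le8\sqrt n$.

**The union bound.** A rival of height $t\ge0$ can differ from $\mu_0$ only in the bit positions
$$\big(nf_i(u-t-1),\ n(R_i-14)\big]\ \text{ of user }i,\qquad\big(nf_j(v-t-1),\ nf_j(v)\big]\ \text{ of user }j.$$
If such a rival exists, the first interval is nonempty. By $(*)$ and the Lipschitz property, the two lengths then sum to at most $n(t-12)$. So there are at most $4\cdot2^{n(t-12)}$ rivals of height $t$.

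Each such rival uses a wrong codeword whose coefficient in $\sigma(\mu)-\sigma(\mu_0)$ has modulus $2^{t/2}$. Condition on all other codewords. For the rival to be close, this codeword must lie in a given ball of radius $8\sqrt n\,2^{-t/2}$ in $\mathbb C^n$. Its density is at most $(9/\pi)^n$, so the probability of this is at most
$$\Big(\frac9\pi\Big)^n\,\frac{(64\pi n\,2^{-t})^n}{n!}\le(576e\,2^{-t})^n\le2^{n(11-t)}.$$
At most $u+v^+$ heights occur. A close rival therefore exists with probability at most $4(u+v^+)2^{-n}$.

**One code for all states.** Choose a finite set $A_i'\subseteq A_i$, independent of $n$, such that every $(\tilde a,\tilde b)\in A_i$ has some $(a,b)\in A_i'$ with $|\tilde a-a|+|\tilde b-b|\le\frac12$. Sum the last bound over $A_1'$ and $A_2'$ and average over the messages. This yields fixed codebooks for which only a vanishing fraction of message pairs have a close rival in any of these states.

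In the state $(\tilde a,\tilde b)$, the receiver uses the nearby state $(a,b)$ and outputs a $\mu$ minimizing $\|Y_i-\sigma(\mu)\|$. With probability tending to $1$ we have $\|Z_i\|\le2\sqrt n$, and then
$$\|Y_i-\sigma(\mu_0)\|\le\big(\tfrac12+\sqrt2+2\big)\sqrt n\le4\sqrt n.$$
By the triangle inequality, the receiver can then decode its message wrongly only if there is a close rival. ∎

Inequality $(*)$ is homogeneous. For $M>0$ put $F_i^M(s)=MF_i(s/M)$. If $(r,F)$ fits at $(u,v)$, then $(Mr,F^M)$ fits at $(Mu,Mv)$. From now on let $r\in\mathcal P$, with profiles $F$.

**Proof that $\mathcal P\subseteq\mathcal C$.** Lemma 2, applied to $(Lr,F^L)$, gives $\big((r_1L-14)^+,(r_2L-14)^+\big)\in C_\rho$ for every $\rho>1$. ∎

**Proof that $\mathcal P\subseteq\mathcal R$.** To obtain the full rate $r_iL$, we design for a slightly larger SNR. Put $\delta=L^{-1/2}$ and $M=(1+\delta)L$. Call a state of receiver $i$ *good* if
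$$|h_i|,|g_i|\le L\qquad\text{and}\qquad\kappa_{h_i}\big(\hat h_i^++\delta|\beta_i|\big)+\kappa_{g_i}\big(\hat g_i^++\delta|\alpha_i|\big)<d_i,$$
where terms with $\kappa=0$ are omitted.

The first condition fails with probability $O(e^{-\gamma L^2})$. If the second fails, then
$$T:=\min(1,|h_i|^2)^{-\kappa_{h_i}}\cdot\min(1,|g_i|^2)^{-\kappa_{g_i}}\ \ge\ \rho^{d_i-o(1)}.$$
The two factors are independent. Each is either identically $1$ or exceeds $z$ with probability $z^{-1+o(1)}$. So $\mathbb E\,T^\theta<\infty$ for every $\theta\in(0,1)$. By Markov's inequality, the state is bad with probability at most $\rho^{-d_i+o(1)}$.

For a good state put $(u,v)=(\beta_i-\hat h_i^+,\ \alpha_i-\hat g_i^+)$. Dividing its positive coordinates by $1+\delta$ lowers them by at most $\delta|\beta_i|$ and $\delta|\alpha_i|$, and so gives a point of $S_i$. (A coordinate $-\infty$, possible only if its $\kappa$ is $0$, may be replaced by a very negative number.) Inequality $(*)$ does not distinguish between nonpositive values of a coordinate. Hence $(r,F)$ fits at $(u,v)/(1+\delta)$, and $(Mr,F^M)$ fits at $(uL,vL)$.

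The actual levels of the state exceed $uL$ and $vL$ by amounts in $[0,2\log L]$. This does not lower the right side of $(*)$, and raises the left side by at most $2\log L$. So Lemma 2 applies to the good states, with profiles $F^M$ and $R_i=r_iM-2\log L$.

For large $L$, and then large $n$, the code has rates at least $r_iL$, because $r_i\sqrt L>2\log L+14$ whenever $r_i>0$. For large $n$ its error in every good state is at most $\rho^{-d_i}$. The total error at receiver $i$ is thus at most $\rho^{-d_i+o(1)}$. The construction used the fading laws only through the exponents $\kappa_w$. ∎

This completes the proof of the theorem.

## 5. Remarks

These remarks are not needed for the proof.

**Conventions.** The converse allows rates $(r_i-o(1))L$ along any sequence $\rho\to\infty$, while the direct part works for all large $\rho$. So the $\limsup$ defining $\mathcal C$ is a limit, and defining multiplexing gain by $R_i/L\to r_i$ gives the same region. Our codes obey a peak power constraint, so they also meet the constraint on all prefixes imposed in [1].

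**Finite SNR.** In Lemma 1, replacing $f_i$ by the profile $(f_i-1)^+$ costs at most one bit in the inequality. The two lemmas therefore show that finitely many layers come within 15 bits per user of the compound capacity for any bounded state sets. For finite state sets, [2] obtains the better constant of one bit. The constant plays no role in the DMT.

**Hypothesis (2) is necessary when $\kappa_{g_i}=0$.** Take $d_1=d_2=1$ and $(\beta_1,\alpha_1,\beta_2,\alpha_2)=(2,3,4,0)$. Let $h_1,h_2,g_2$ be Rayleigh. Let $g_1$ have uniform phase and unit variance, with $|g_1|^2$ proportional to $2^{-k!}$ with probability $2^{-k}$, for $k\ge1$. Then $\kappa_{g_1}=0$.

The proof of $\mathcal C\subseteq\mathcal P$ did not use (2). At receiver 1, let $u\downarrow1$, take $t=1$, and sum $(*)$ over $v=1,2,3$. This gives $3r_1+F_2(3)\le3$. At receiver 2, $t=0$ gives $r_2\le F_2(3)$. Hence $3r_1+r_2\le3$ on $\mathcal C$.

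For large $L$, however, at most one $k!$ lies in $[L/10,4L]$. So $v=\log|b_1|^2/L$ is negative, or at least $2.9$, or equal to a single value $v_0(\rho)$. Let $F_1(s)=\min(s^+,1)$, and let $F_2(s)$ be the length of $[0,\min(s,2)]\setminus[v_0-1,v_0]$.

For each such $v$, the profile $F_2$ grows by at most $0.1$ on $[v-1,v]$. Thus $((0.9,0.9),F)$ fits receiver 1 whenever $u\ge1$. It fits receiver 2 whenever $u\ge3$ and $v\le0.1$. These conditions, together with $|h_i|,|g_i|\le L$, fail with probability $O(1/\rho)$. Lemma 2 then gives $(0.8,0.8)\in\mathcal R\setminus\mathcal C$.

## References

[1] A. Raja and P. Viswanath, "Diversity-multiplexing tradeoff of the two-user interference channel," arXiv:0905.0385; *IEEE Trans. Inf. Theory* 57 (2011), 5782–5793. Numbering and comments above refer to the arXiv version.

[2] A. Raja, V. M. Prabhakaran and P. Viswanath, "The two-user compound interference channel," *IEEE Trans. Inf. Theory* 55 (2009), 5100–5120; arXiv:0801.3112.

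[3] L. Zheng and D. Tse, "Diversity and multiplexing: a fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory* 49 (2003), 1073–1096.

[4] E. Akuiyibo and O. Lévêque, "Diversity-multiplexing tradeoff for the slow fading interference channel," *Int. Zurich Seminar on Communications*, 2008.

[5] R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory* 54 (2008), 5534–5562.

[6] C. Akçaba and H. Bölcskei, "Diversity-multiplexing tradeoff in fading interference channels," arXiv:0905.0721.

[7] S. Karmakar and M. K. Varanasi, "The diversity-multiplexing tradeoff of the symmetric MIMO 2-user interference channel," arXiv:1006.1149.

[8] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory* 27 (1981), 49–60.

[9] G. Bresler and D. Tse, "The two-user Gaussian interference channel: a deterministic view," arXiv:0807.3222.

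[10] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory* 51 (2005), 1261–1282.

[11] R. Bustin and S. Shamai, "MMSE of 'bad' codes," arXiv:1106.1017.
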